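# Singular quasisymmetric maps from the Cantor function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romney proved that a quasisymmetric map of $[0,1]^n$ can send a set of full measure to a set of arbitrarily small Hausdorff dimension. We give a short proof in which the target metric is an explicit supremum built from rescaled Cantor functions. The same argument gives Romney's version with finite Hausdorff $n$-measure, and the bound of Qiu and Wang on the exceptional set.

## 1. Introduction

Let $I=[0,1]^n$ with $n\ge1$, and write $|E|$ for Lebesgue measure. Call a metric $d$ on $I$ *quasisymmetric* if the identity $I\to(I,d)$ is a homeomorphism and, for some homeomorphism $\eta$ of $[0,\infty)$,
$$\frac{d(x,y)}{d(x,z)}\le\eta\left(\frac{\|x-y\|}{\|x-z\|}\right)\qquad\text{for all distinct }x,y,z\in I .$$
This property does not depend on the norm. Throughout, $\|\cdot\|$ and $\operatorname{dist}$ refer to the **maximum norm**.

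**Theorem A.** For every $\alpha>0$ there are a quasisymmetric metric $d$ on $I$ and a Borel set $E\subset I$ with $|E|=1$ and $\mathcal H^\alpha_d(E)=0$.

**Theorem B.** For every $\alpha>0$ and $\delta\in(0,1)$ there are a quasisymmetric metric $d$ on $I$ and a Borel set $E\subset I$ with $|E|\ge\delta$ and $\mathcal H^\alpha_d(E)=0$, such that $d(x,y)\le\|x-y\|$ for all $x,y$. In particular, $\mathcal H^n_d(I)<\infty$.

Taking $X=(I,d)$ and $f=\mathrm{id}$ gives Theorems 1.1 and 1.2 of Romney [R1] at full strength. They answer Questions 15 and 16 of Heinonen and Semmes [HS].

### Previous work

Tukia [T] treated $n=1$. For $n\ge2$, Romney [R1] constructs a sequence of weighted path metrics. He proves that refining the weight creates no shortcuts, bounds distances using polygonal paths, passes to a limit on a dense set, and extends the limit to $I$. The variant in [R2] relies on the same estimates. Ntalampekos and Romney [NR] realize the case $n=2$ by quasiconformal maps of $\mathbb R^3$, with the weaker conclusion that the image has zero area.

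Qiu and Wang [QW] recently extended Theorem A to all locally finite measures on doubling spaces, and beyond. Following Miller and Tian [MT], their general construction uses a chain metric from a weighted hyperbolic filling. It needs a recursive correction of the weights and a lower bound for all chains. They also show that one can have $\dim_H(I\setminus E)\le n-1+\alpha$. (The comparison here is with their general construction. I have not consulted the separate treatments of the doubling case and of the cube in their Sections 4 and 5.)

### What is new

The theorems are known; the contribution is the proof. The metrics of [R1] and [QW, §2] come from infima over paths or chains, and the main work is to show that they do not collapse. Ours is a supremum:
$$d(x,y)=\sup_Q|f_Q(x)-f_Q(y)|.$$
Here $Q$ runs over the triadic cubes, and $f_Q$ is a multiple of the Cantor function of the normalized distance to $Q$.

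The triangle inequality is then automatic, and the lower bound is read off from a single $f_Q$. The upper bound holds because the Cantor function is constant on middle thirds, so central cubes can be shrunk by any factor at no cost. No paths, chains or limits of metrics appear, and the triadic grid works for every $n$, $\alpha$ and $\delta$. The only theorem quoted is the strong law of large numbers.

Several ingredients are borrowed:

- From [R1] come the ideas of shrinking only subcubes away from the boundary of their parent, applying the law of large numbers, and stopping the weights to obtain Theorem B.
- Using bump functions at all scales as coordinates goes back to Assouad [A].
- Criteria like Lemma 2, and the use of the least weight among neighbours, are familiar from [C] and [QW].

## 2. Triadic cubes

A *cube of level* $k\ge0$ is one of the $3^{nk}$ closed triadic subcubes of $I$ of side $3^{-k}$. Each cube has $3^n$ *children* at the next level. The child that does not meet the boundary of its parent is *central*. Two cubes are *neighbours* if they have the same level and intersect, so each cube is its own neighbour. A point common to two different cubes of the same level lies on both boundaries. Hence:

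> $(*)$ If two neighbours have different parents, then neither is central, and their parents are neighbours.

For each $x\in I$ fix cubes $Q_0(x)\supset Q_1(x)\supset\cdots$ containing $x$, with $Q_k(x)$ of level $k$. These are unique for $x$ in the set $\Omega$ of points that lie on the boundary of no cube. The set $\Omega$ is Borel and has full measure.

For a cube $Q$ of level $k$, put
$$u_Q(x)=\min\{1,\ 3^k\operatorname{dist}(x,Q)\}.$$
A *middle third* is the closed middle third of any triadic interval.

**Lemma 1.** Let $Q$ have level $k$, and let $R$ be a cube on which $u_Q$ is not constant.

1. $R$ contains, or is contained in, a neighbour $Q'$ of $Q$.
2. If $R$ has level $k+j$ with $j\ge0$, then $u_Q(R)$ is a triadic interval of length $3^{-j}$. If moreover $j\ge1$ and $R$ is central, then $u_Q(R)$ is a middle third.

*Proof.* (1) By continuity, $u_Q(x)<1$ for some $x\in R\cap\Omega$. Take $Q'=Q_k(x)$.

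(2) Write $Q=J_1\times\dots\times J_n$, so that
$$3^k\operatorname{dist}(x,Q)=\max_i 3^k\operatorname{dist}(x_i,J_i).$$
On $R$, the $i$-th term either vanishes or equals $a\pm3^kx_i$ for an integer $a$. Its range is therefore $\{0\}$ or a triadic interval of length $3^{-j}$. This interval is a middle third if $j\ge1$ and $R$ is central. The range of the maximum is the rightmost of these $n$ ranges. Truncation at $1$ either leaves it unchanged or collapses it to a point. By hypothesis, $u_Q(R)$ is not a point. ∎

**Lemma 2.** Let $w$ be a positive function on cubes, $d$ a pseudometric on $I$, and $C\ge2$. Suppose that

- **(a)** $w(P)/C\le w(Q)\le w(P)/2$ whenever $Q$ is a child of $P$;
- **(b)** $w(Q')\le Cw(Q)$ whenever $Q$ and $Q'$ are neighbours;
- **(c)** $d(x,y)\ge w(Q)/C$ whenever $x\in Q$ and $u_Q(y)=1$;
- **(d)** $\operatorname{diam}_dR\le w(R)$ for every cube $R$.

Then $d$ is a quasisymmetric metric.

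*Proof.* For $x\ne y$, define $k=k(x,y)\ge0$ by $3^{-k-1}<\|x-y\|\le3^{-k}$. Then $y$ lies in a neighbour of $Q_k(x)$, and $u_{Q_{k+2}(x)}(y)=1$. Using (a) and (c) on the left, and (b) and (d) on the right, we get
$$C^{-3}\,w(Q_k(x))\le d(x,y)\le 2C\,w(Q_k(x)).\tag{1}$$
So $d$ is a metric. Since $w(Q_k(x))\le2^{-k}w(I)$, the identity $I\to(I,d)$ is continuous, and by compactness it is a homeomorphism.

Given distinct $x,y,z$, let $t=\|x-y\|/\|x-z\|$ and $j=k(x,z)-k(x,y)$. Then $3^j\le3t$. By (1) and (a),
$$\frac{d(x,y)}{d(x,z)}\le2C^4\max\{2^j,C^j\}\le2C^4\max\{(3t)^{\log_32},(3t)^{\log_3C}\}=:\eta(t).\qquad∎$$

## 3. Proof of Theorem A

Let $c\colon[0,1]\to[0,1]$ be the Cantor function. It is nondecreasing, with $c(0)=0$ and $c(1)=1$. It is constant on every middle third, and it increases by at most $2^{-j}$ on every triadic interval of length $3^{-j}$.

**The metric.** Put $\theta=3^{-n}/2$, and choose $\varepsilon\in(0,1)$ so small that $\varepsilon^{\theta\alpha}\le3^{-n}$. For a cube $Q$ of level $k$, let $N(Q)$ be the number of central cubes among $Q$ and its ancestors. Set
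$$w(Q)=2^{-k}\varepsilon^{N(Q)},\qquad w_*(Q)=\min\{w(Q'):Q'\text{ is a neighbour of }Q\},$$
and define
$$\boxed{\,f_Q=w_*(Q)\,c\circ u_Q,\qquad d(x,y)=\sup_Q|f_Q(x)-f_Q(y)|.\,}$$
Since $0\le f_Q\le1$, this is a pseudometric.

**Quasisymmetry.** We check Lemma 2 with $C=2/\varepsilon$.

(a) The ratio $w(Q)/w(P)$ is $1/2$ or $\varepsilon/2$.

(b) Neighbours satisfy $|N(Q)-N(Q')|\le1$. This is clear if they are equal or have the same parent. Otherwise it follows from $(*)$ by induction on the level.

(c) Here $f_Q(x)=0$ and $f_Q(y)=w_*(Q)\ge w(Q)/C$, by (b).

(d) We must show that each $f_Q$ oscillates by at most $w(R)$ on $R$. Assume that $f_Q$ is not constant on $R$, and take $Q'$ from Lemma 1(1). If $Q'\subset R$, then
$$\operatorname{osc}_Rf_Q\le w_*(Q)\le w(Q')\le w(R).$$
Otherwise $R$ lies $j\ge1$ levels below $Q'$. No cube $S$ with $R\subset S\subsetneq Q'$ is central, since by Lemma 1(2) the function $f_Q$ would be constant on it. Thus $w(R)=2^{-j}w(Q')$, and Lemma 1(2) gives
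$$\operatorname{osc}_Rf_Q\le2^{-j}w_*(Q)\le2^{-j}w(Q')=w(R).$$

**The set.** For integers $T\ge1$, define the increasing Borel sets
$$E_T=\{x\in\Omega: N(Q_k(x))\ge\theta k\text{ for all }k\ge T\},$$
and let $E=\bigcup_TE_T$. Under Lebesgue measure, the events "$Q_k(x)$ is central", $k\ge1$, are independent and have probability $3^{-n}>\theta$. By the strong law of large numbers, $|E|=1$.

For each $k\ge T$, the set $E_T$ is covered by at most $3^{nk}$ cubes of weight at most $2^{-k}\varepsilon^{\theta k}$. By (d), this cover satisfies
$$\sum(\operatorname{diam}_dR)^\alpha\le3^{nk}\,2^{-k\alpha}\varepsilon^{\theta\alpha k}\le2^{-k\alpha}\longrightarrow0.\tag{2}$$
Hence $\mathcal H^\alpha_d(E_T)=0$ for all $T$, and so $\mathcal H^\alpha_d(E)=0$. ∎

## 4. Proof of Theorem B

We stop the weights, and replace the Cantor function by its piecewise linear approximations.

Keep $\theta$, $N$, $w$ and $E_T$ as in Section 3. Take $\varepsilon=(2/3)^L$, with the integer $L$ so large that $\varepsilon^{\theta\alpha}\le3^{-n}$ and $L\theta\ge1$. Fix $T$ with $|E_T|\ge\delta$. Write $s_+=\max\{s,0\}$.

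For $m\ge0$, let $K_m$ be the union of the $2^m$ intervals of length $3^{-m}$ in the construction of the Cantor set, and put
$$g_m(t)=|K_m\cap[0,t]|.$$
This function is nondecreasing and $1$-Lipschitz, with $g_m(0)=0$ and $g_m(1)=(2/3)^m$. It is constant on every middle third of length at least $3^{-m}$. It increases by at most $3^{-j}(2/3)^{(m-j)_+}$ on every triadic interval of length $3^{-j}$.

**The metric.** Define integers $h(Q)\ge0$ by $h(I)=T$ and, for a child $Q$ of $P$,
$$h(Q)=\begin{cases}h(P)-1+L&\text{if $Q$ is central and }h(P)>0,\\ (h(P)-1)_+&\text{otherwise.}\end{cases}$$
Once $h$ reaches $0$, it stays there. For $Q$ of level $k$, let $m(Q)$ be the maximum of $h$ over the neighbours of $Q$, and set
$$\tilde w(Q)=3^{-k}(2/3)^{h(Q)},\qquad \tilde f_Q=3^{-k}g_{m(Q)}\circ u_Q,\qquad \tilde d(x,y)=\sup_Q|\tilde f_Q(x)-\tilde f_Q(y)|.$$
Each $\tilde f_Q$ is $1$-Lipschitz, so $\tilde d(x,y)\le\|x-y\|$.

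**Quasisymmetry.** The least weight of a neighbour of $Q$ is $\tilde w_*(Q)=3^{-k}(2/3)^{m(Q)}$, and $0\le\tilde f_Q\le\tilde w_*(Q)$. We again check Lemma 2 with $C=2/\varepsilon$.

(a) The ratio $\tilde w(Q)/\tilde w(P)$ is $1/2$, $1/3$ or $\varepsilon/2$.

(b) Neighbours satisfy $|h(Q)-h(Q')|\le L$. This is clear if they are equal or have the same parent. Otherwise it follows from $(*)$ by induction, because $s\mapsto(s-1)_+$ is $1$-Lipschitz.

(c) Here $\tilde f_Q(x)=0$ and $\tilde f_Q(y)=\tilde w_*(Q)\ge\tilde w(Q)/C$.

(d) Let $Q$ have level $k$, and put $m=m(Q)$. Assume that $\tilde f_Q$ is not constant on $R$, and take $Q'$ from Lemma 1(1). If $Q'\subset R$, the oscillation is at most $\tilde w_*(Q)\le\tilde w(Q')\le\tilde w(R)$.

Otherwise $R$ lies $j\ge1$ levels below $Q'$. None of the first $\min\{j,m\}$ steps from $Q'$ down to $R$ goes to a central cube, since by Lemma 1(2) the function $\tilde f_Q$ would be constant on that cube. As $h(Q')\le m$ and $h$ stays at $0$ once there, we get $h(R)\le(m-j)_+$. Therefore
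$$\operatorname{osc}_R\tilde f_Q\le3^{-k-j}(2/3)^{(m-j)_+}\le\tilde w(R).$$

**The set.** Let $x\in E_T$. The number $T-k+LN(Q_k(x))$ is positive for every $k$. This is trivial for $k<T$, and follows from $L\theta\ge1$ for $k\ge T$. By induction on $k$, this number equals $h(Q_k(x))$. Hence
$$\tilde w(Q_k(x))=(2/3)^T\,w(Q_k(x))\le w(Q_k(x)).$$
So (2) holds for $\tilde d$ and the cover $\{Q_k(x):x\in E_T\}$, which gives $\mathcal H^\alpha_{\tilde d}(E_T)=0$. The metric $\tilde d$ and the set $E_T$ prove Theorem B. ∎

## 5. A complement: the exceptional set

This section is not needed for Theorems A and B. A change of base recovers the refinement of Qiu and Wang [QW].

**Theorem C.** For every $\alpha>0$ there are a quasisymmetric metric $d$ on $I$ and a Borel set $E\subset I$ such that $\mathcal H^\alpha_d(E)=0$ and $I\setminus E$ has Euclidean Hausdorff dimension at most $n-1+\alpha$.

*Proof.* Put $\theta=\alpha/2$. Choose an integer $b\ge3$ with $b^\theta>2n+1$, and then $\varepsilon\in(0,1)$ with $\varepsilon^{\theta\alpha}\le b^{-n}$. In Sections 2 and 3, replace the base $3$ by $b$, with these conventions:

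- A child is central if it does not meet the boundary of its parent.
- Middle thirds are replaced by the $b$-adic intervals that contain neither endpoint of their parent.
- The function $c$ is the distribution function of a random number whose base-$b$ digits are independently $0$ or $b-1$, each with probability $1/2$.

Then $c$ is constant on the intervals just described, and increases by at most $2^{-j}$ on each $b$-adic interval of length $b^{-j}$. The proofs of Lemmas 1 and 2, of (a)–(d), and of (2) are otherwise unchanged. So $d$ is quasisymmetric and $\mathcal H^\alpha_d(E)=0$.

In place of the law of large numbers, we count. Each cube has at most $2nb^{n-1}$ noncentral children and at most $b^n$ central ones. Hence
$$\sum_{Q\text{ of level }k}b^{-N(Q)}\le\big((2n+1)b^{n-1}\big)^k.$$
So at most $\big((2n+1)b^{n-1+\theta}\big)^k$ cubes of level $k$ have $N(Q)<\theta k$. Every point of $\Omega\setminus E$ lies in such a cube for infinitely many $k$. Since
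$$\sum_k\big((2n+1)b^{n-1+\theta}\big)^k\,b^{-k(n-1+\alpha)}=\sum_k\big((2n+1)b^{-\theta}\big)^k<\infty,$$
we get $\mathcal H^{n-1+\alpha}(\Omega\setminus E)=0$. Finally, $I\setminus\Omega$ lies in countably many hyperplanes. ∎
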